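# Field crystallization in an open resonator with a periodic mirror of finite aperture: loss law, trap depth and resonance width

Claude

*Autonomous unpublished manuscript*

We consider the open resonator with a periodic mirror that Makhviladze and Sarychev proposed as a self-organizing array of traps for neutral-atom qubits. Their solution, obtained for infinite mirrors, consists of δ-shaped peaks and gives traps of infinite depth. Here the problem is solved asymptotically for a mirror that is $N$ periods wide, has any smooth outline, and has one quadratic reflectivity maximum per cell. We prove that the rescaled round-trip operator converges, in the norm-resolvent sense, to the Fokker–Planck operator of a randomly accelerated particle absorbed at the mirror edge. This determines all modes of lowest loss. Their diffraction loss decreases as $N^{-2/3}$, with a coefficient given by the confinement constant of a stiff polymer in a channel. Their peaks narrow as $N^{-1/3}$, and the relative depth of the traps in a two-dimensional array grows as $N^{2/3}$. Such modes exist only in windows of resonator length of relative width $N^{-4/3}$. At the first resonant length the dominant mode is unique.

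## Introduction

Makhviladze and Sarychev [1] proposed placing atomic qubits at the intensity peaks of an open resonator with a periodic boundary, a system that goes back to Prokhorov and co-workers (see [1, 2]). Let $p$ be the period of the mirror and $\lambda$ the wavelength. They found that at the lengths $L=rp^2/2\lambda$, $r=1,2,\dots$, a sinusoidal mirror supports modes that collapse into a lattice of δ-functions. They call this "field crystallization".

These modes require infinite mirrors and carry infinite power, so they do not determine the depth, width or diffraction loss of an actual trap array. The Conclusion of [1] leaves the depth for finite mirrors as an open problem.

The question remains of practical interest, since Talbot self-imaging [3] and resonator enhancement [4] are both now used to enlarge atomic registers. For finite self-imaging resonators, Piché, Godin and Bélanger [5] found numerically that the loss falls as periods are added. Finite laser arrays with Talbot coupling have an analytic theory [6, 7], but there the emitters prescribe the shape of the spots, whereas here the resonator must select it. We know of no earlier asymptotic law for the loss or the spot size in the problem of [1].

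Several ideas used below come from other work.

- A resonator containing gratings is a non-Hermitian kicked rotor [8].
- Absorptive diffraction near the Talbot time has been modelled by random momentum kicks [9], and a Brownian walk of ray angles has been used for multilobe laser mirrors [10].
- The exponent $2/3$ for a confined, randomly accelerated particle is Odijk's law for stiff polymers [11]. Its constants were computed in [12, 13], and the absorbed process was studied rigorously in [14, 15].

Our contribution is a proof that this process governs the coherent *amplitude* of the resonator field, together with the resulting classification of the modes.

Section 1 explains the mechanism qualitatively. Section 2 states and proves the main result. Section 3 derives the shape and depth of the traps and compares them with [1]. The Conclusion summarizes the results and their limits.

## 1. On the mechanism that limits crystallization in a finite aperture

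This section is heuristic and is not used in the proofs.

At a resonant length, all diffraction orders $n$ return to the mirror in phase. A sinusoidal mirror transfers a fraction $\kappa$ of the amplitude of order $n$ to each of the orders $n\pm1$. The amplitude therefore diffuses in $n$, and after $s$ round trips $n\sim(\kappa s)^{1/2}$. On an infinite mirror this continues indefinitely and produces δ-peaks.

However, order $n$ also moves sideways by $rn$ periods per round trip. It reaches the edge of the mirror when $rns\sim N$. Together the two relations give

$$n\sim W:=(\kappa N/r)^{1/3},\qquad s^{-1}\sim\kappa^{1/3}(r/N)^{2/3}.$$

Thus $W$ should be the number of phased orders and $s^{-1}$ the loss per round trip.

The round-trip operator is not normal, so a formal expansion does not locate its eigenvalues. A proof must exclude modes concentrated at the edge or at large angles, and it must derive the boundary condition at a sharp edge.

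## 2. Theory of open resonators with a periodic boundary of finite aperture

### 2.1. Basic relations and the main result

We use the scalar parabolic model of [1] in $d=1$ or $2$ transverse dimensions, and measure $x\in\mathbb R^d$ in units of $p/2\pi$. Let $\Omega\subset\mathbb R^d$ be a bounded connected open set with smooth boundary. The periodic mirror $A_N$ is the union of the cells $a+[-\pi,\pi)^d$ with centres $a\in\Lambda_N=2\pi(N\Omega\cap\mathbb Z^d)$. The uniform mirror is unbounded.

Let $P$ be multiplication by the indicator of $A_N$. The modes are the eigenfunctions in $L^2(A_N)$ of

$$U=PTF,\qquad F=e^{-i\pi\ell|D|^2},\qquad D=-i\nabla_x,\qquad \ell=2\lambda L/p^2. \tag{1}$$

This is Eq. (4) of [1] with an aperture. It also describes one pass between two identical finite periodic mirrors a distance $2L$ apart.

The reflection coefficient $T$ is measurable, $2\pi\mathbb Z^d$-periodic and normalized to its peak value. Thus, for an eigenvalue $\mu$, the quantity $1-|\mu|$ is the amplitude loss in excess of that due to the peak reflectivities. Put $\rho(x)=\operatorname{dist}(x,2\pi\mathbb Z^d)$. We assume only that

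$$T(y)=1-\kappa|y|^2+o(|y|^2)\ \ (y\to0),\qquad \kappa>0,\qquad \sup_{\rho\ge s}|T|<1\ \text{ for every } s>0. \tag{2}$$

The sinusoidal mirror $1-\beta_2(1+m_0\cos x)$ of [1] satisfies (2) after a shift and normalization, with $\kappa=\beta_2m_0/[2(1-\beta_2+\beta_2m_0)]$.

For an integer $r\ge1$, define

$$\Theta_r=\{\tfrac12+\tfrac jr:\ 0\le j<r\}^d,\qquad \gamma_\theta=e^{-i\pi r|\theta|^2}. \tag{3}$$

These are the resonant quasimomenta of [1]. They satisfy $e^{-i\pi r|n+\theta|^2}=\gamma_\theta$ for all $n\in\mathbb Z^d$ and $\theta\in\Theta_r$.

*The limiting operator.* For real $\delta$, put

$$\mathcal L=r\,v\cdot\nabla_X-\kappa\nabla_v^2+i\pi\delta|v|^2. \tag{4}$$

Consider the process $dX=rv\,dt$, $dv=\sqrt{2\kappa}\,dB_t$, killed when $X$ leaves $\Omega$. Weight its paths by $\exp(-i\pi\delta\int|v|^2dt)$. The resulting evolution of densities is a contraction semigroup $e^{-t\mathcal K}$ on $L^2(\Omega\times\mathbb R^d)$. This defines $\mathcal K$, the operator (4) with an absorbing boundary.

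The kernel of $e^{-t\mathcal K}$ is bounded in modulus by the Gaussian kernel of the free process, which is square integrable on $(\Omega\times\mathbb R^d)^2$. Hence the semigroup (for $t>0$) and the resolvent are compact.

For $\delta=0$ we use three known facts.

- The kernel is strictly positive [14, Theorem 2.20].
- There is a positive, bounded, integrable eigenfunction with eigenvalue $E_0>0$, and likewise for the adjoint [15].
- By Jentzsch's theorem on compact operators with positive kernels [16], $E_0$ is algebraically simple, and the rest of the spectrum lies in $\operatorname{Re}E\ge E_0+c$ for some $c>0$.

Let $e_\Omega$ and $f_\Omega$, with $\|f_\Omega\|=1$, be this eigenvalue and eigenfunction for $r=\kappa=1$. Rescaling $v$ by $(\kappa/r)^{1/3}$ gives

$$E_0=e_\Omega\,\kappa^{1/3}r^{2/3}. \tag{5}$$

*Profiles.* Put $\epsilon=N^{-1/3}$. For a Schwartz function $\varphi(X,v)$, let $\check\varphi(X,\xi)=(2\pi)^{-d/2}\int\varphi\,e^{i\xi\cdot v}dv$ and define

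$$I_\theta\varphi(x)=\Big(\frac{\epsilon^4}{2\pi}\Big)^{d/2}\sum_{n\in\mathbb Z^d}e^{i(n+\theta)\cdot x}\varphi\Big(\frac{x}{2\pi N},\epsilon n\Big)
=\epsilon^de^{i\theta\cdot x}\sum_{m\in\mathbb Z^d}\check\varphi\Big(\frac{x}{2\pi N},\frac{x-2\pi m}{\epsilon}\Big). \tag{6}$$

The two forms agree by Poisson summation. A sequence of fields $u_N$ has *profile* $(f_\theta)$ if

$$\Big\|u_N-\sum_\theta I_\theta\varphi_\theta\Big\|^2\to\sum_\theta\|f_\theta-\varphi_\theta\|^2$$

for all Schwartz functions $\varphi_\theta$.

**Theorem.** *Let $N\to\infty$, with $\ell=\ell_N$ in a compact subset of $(0,\infty)$.*

*(a) Every eigenvalue of $U$ satisfies $1-|\mu|\ge c\operatorname{dist}(\ell,\mathbb Z)$. If $1-|\mu|=O(N^{-2/3})$, then $\ell=r+O(N^{-4/3})$ for an integer $r\ge1$.*

*(b) Let $\ell=r+(\delta+o(1))N^{-4/3}$. The eigenvalues with $1-|\mu|=O(N^{-2/3})$, counted with algebraic multiplicity, are exactly*

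$$\mu=\gamma_\theta\big[1-EN^{-2/3}+o(N^{-2/3})\big],\qquad \theta\in\Theta_r,\quad E\in\operatorname{spec}\mathcal K. \tag{7}$$

*Along subsequences, the normalized modes have profiles satisfying $\mathcal Kf_{\theta'}=Ef_{\theta'}$, with $f_{\theta'}=0$ unless $\gamma_{\theta'}=\gamma_\theta$.*

*(c) For $\delta=0$, the least loss is*

$$1-\max|\mu|=(e_\Omega+o(1))\,\kappa^{1/3}(r/N)^{2/3}. \tag{8}$$

*Exactly $r^d$ eigenvalues have this asymptotic loss. The loss of every other mode is larger by at least $cN^{-2/3}$. For $\delta\ne0$, the lower limit of $N^{2/3}(1-\max|\mu|)$ is strictly larger than $E_0$.*

The proof occupies the rest of Section 2. The constants $c,C>0$ are independent of $N$. We omit the index $N$ and pass to subsequences without relabelling. Scalar products are antilinear in the first argument.

### 2.2. Energy estimates

Let $q(x)=\min(1,\operatorname{dist}(x,\Lambda_N))$. This function equals $1$ off the mirror, and $\rho\le Cq$. By (2),

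$$1-|PT|^2\ge cq^2,\qquad |1-PT|\le Cq^2. \tag{9}$$

Call a sequence $u\in L^2(A_N)$ a *quasimode* if, for some numbers $\gamma=\gamma_N$ of modulus one,

$$\|u\|=1,\qquad \|(U-\gamma)u\|\le C\epsilon^2. \tag{10}$$

For a quasimode, $c\|qFu\|^2\le1-\|Uu\|^2\le C\epsilon^2$. Also $|u|\le|Fu|+|(U-\gamma)u|$ pointwise, and $(F-\gamma)u=(1-PT)Fu+(U-\gamma)u$. Therefore, for every $w\in L^2(\mathbb R^d)$,

$$\|qu\|+\|qFu\|\le C\epsilon,\qquad |\langle w,(F-\gamma)u\rangle|\le C\epsilon\,(\|qw\|+\epsilon\|w\|). \tag{11}$$

Put $V_l=e^{ix_l}$, so that $\sum_l|V_l-1|$ is comparable to $\rho$. The unitary operators $V=V_1$ and $V'=F^*VF$ commute up to a factor $e^{\pm2\pi i\ell}$.

For any unit vector $u$, write $Y=\|qu\|^2+\|qFu\|^2$. Both $V-1$ and $V'-1$, and their adjoints, map $u$ to vectors of norm at most $C\sqrt Y$. Taking the expectation of $[V,V']=[V-1,V'-1]$ gives $|1-e^{2\pi i\ell}|(1-C\sqrt Y)\le CY$. Hence

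$$\operatorname{dist}(\ell,\mathbb Z)\le CY. \tag{12}$$

For an eigenfunction with $|\mu|\ge\frac12$ we have $|u|\le2|Fu|$, so (9) gives $Y\le C(1-|\mu|)$. This proves the first assertion of (a), which is trivial for $|\mu|<\frac12$. For a quasimode, (12) gives $\operatorname{dist}(\ell,\mathbb Z)\le C\epsilon^2$.

### 2.3. Absence of concentration at the edge and at large angles

Let $b(X,v)$ be smooth and bounded with all its derivatives. Denote by $b^w$ the Weyl operator $b^w(x/2\pi N,\epsilon D)$, whose semiclassical parameter is $\epsilon^4/2\pi$. We use the following standard facts [17, Chapters 4 and 5]. They hold uniformly on bounded sets of symbols.

- $\|b^w\|\le C\|b\|_\infty+o(1)$, and $a^wb^w=(ab)^w+O(\epsilon^4)$.
- If $b\ge0$, then $b^w\ge-C\epsilon^4$ (the sharp Gårding inequality).
- The identities $F^*b^wF=b(X+\ell\epsilon^2v,v)^w$ and $V_l^*b^wV_l=b(X,v+\epsilon\mathbf e_l)^w$ are exact.
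- Along a subsequence, $\langle u,b^wu\rangle\to\int b\,d\nu$ for all $b\in C_c^\infty$, where $\nu$ is a positive measure of mass at most one.

For a quasimode, $\nu$ is supported in $\overline\Omega\times\mathbb R^d$. We shall show that $\nu(\Omega\times\mathbb R^d)=1$.

Fix a smooth function $0\le\chi_0\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $q_0=1-\sum_{a\in\Lambda_N}\chi_0(x-a)$ and $q_l=V_l-1$. These functions have uniformly bounded derivatives, and $\sum_{l=0}^d|q_l|$ is comparable to $q$.

The calculus in the variables $(x,v)$, with parameter $\epsilon$, gives $\|[q_l,b^w]\|\le C\epsilon\|\nabla_vb\|_\infty+o(\epsilon)$. With $|b|_1=\|b\|_\infty+\|\nabla_vb\|_\infty$, it follows that

$$\|qb^ww\|\le(C|b|_1+o(1))(\|qw\|+\epsilon\|w\|). \tag{13}$$

The same estimate holds with $\rho$ in place of $q$.

For real $b$ we have

$$\langle Fu,b^wFu\rangle-\langle u,b^wu\rangle=\langle(F-\gamma)u,b^wFu\rangle+\langle\gamma b^wu,(F-\gamma)u\rangle.$$

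By (11) and (13),

$$\big|\langle u,[b(X+\ell\epsilon^2v,v)-b]^wu\rangle\big|\le(C|b|_1+o(1))\,\epsilon^2. \tag{14}$$

*Large angles.* Take $b=\sum_l\tanh X_l\tanh v_l$. Let $\chi_1(X)$ be a compactly supported cutoff equal to $1$ near $\overline\Omega$. Every term of the increment in (14) is nonnegative. For fixed $R\ge\sqrt d$ and small $\epsilon$, the increment is at least

$$cR\epsilon^2\chi_1(X)\,[1-\chi_0(v/R)],$$

with $c$ independent of $R$. Since $\chi_1^wu=u$, Gårding's inequality and (14) give $\int\chi_0(v/R)\,d\nu\ge1-C/R$. Thus $\nu$ has mass one.

*The edge.* For $b\in C_c^\infty$, inequality (14) and the bound $\|(V_l-1)u\|\le C\epsilon$ give, respectively,

$$\Big|\int v\cdot\nabla_Xb\,d\nu\Big|\le C|b|_1,\qquad \Big|\int\partial_{v_l}b\,d\nu\Big|\le C\|b\|_\infty. \tag{15}$$

Choose a smooth function $\sigma$ with $\Omega=\{\sigma>0\}$ that equals the signed distance near $\partial\Omega$. Put $v_\perp=v\cdot\nabla\sigma$, and fix $0\le\psi\in C_c^\infty(\mathbb R^{2d})$.

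In the first inequality of (15), take $b=\psi v_\perp\tanh(\sigma/s)$. As $s\to0$, the norm $|b|_1$ stays bounded, while

$$v\cdot\nabla_Xb=s^{-1}\psi v_\perp^2\cosh^{-2}(\sigma/s)+O(1).$$

Thus $\nu$ gives no mass to the boundary points with $v_\perp\ne0$.

In the second inequality, take $b_l=\psi\,\partial_l\sigma\tanh(v_\perp/s)$. Then

$$\sum_l\partial_{v_l}b_l=s^{-1}\psi|\nabla\sigma|^2\cosh^{-2}(v_\perp/s)+O(1).$$

Thus $\nu$ gives no mass to the boundary points with $v_\perp=0$ either.

For real $\chi\in C_c^\infty$ we have $\|u-\chi^wu\|^2\to\int(1-\chi)^2d\nu$. We conclude that *for every $\eta>0$ there is a real $\chi\in C_c^\infty(\Omega\times\mathbb R^d)$ such that $\|u-\chi^wu\|\le\eta$ for large $N$.*

### 2.4. Resonant lengths and compactness of quasimodes

Fix such a $\chi$, with $\eta\le\frac12$, and put $g=\chi^wu$. Constants may now depend on $\chi$. We have $[F,\chi^w]=O(\epsilon^2)$, $(1-P)\chi^w=O(\epsilon^4)$ and $q\le\rho+1-P$. Hence (11) and (13) give

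$$\|\rho g\|+\|\rho Fg\|\le C\epsilon,\qquad |\langle w,(F-\gamma)g\rangle|\le C\epsilon(\|\rho w\|+\epsilon\|w\|). \tag{16}$$

The aperture no longer appears in these estimates. We now use a differencing argument in the spirit of Weyl's method and of kinetic averaging lemmas [18].

Write $\ell=r+\Delta$, where $r$ is the nearest integer. By Section 2.2, $|\Delta|\le C\epsilon^2$. Fix $l$ and put $V=V_l$. For integers $j\ge1$, define

$$S_j(k)=e^{-i\pi\ell(2jk_l-j^2)},\qquad\text{so that}\qquad S_j(k+\mathbf e_l)=e^{-2\pi i\Delta j}S_j(k).$$

For any bounded Fourier multiplier $\psi=\psi(D)$,

$$\langle V^jg,(S_j-1)\psi g\rangle=\langle V^j(F-\gamma)g,\psi Fg\rangle+\langle\gamma V^jg,\psi(F-\gamma)g\rangle. \tag{17}$$

Indeed, both sides equal $\langle V^jFg,\psi Fg\rangle-\langle V^jg,\psi g\rangle$.

For $\tau>0$, choose

$$\psi=\frac{\tau\,(\overline{S_j}-1)}{|S_j-1|^2+\tau^2},\qquad\text{so that}\qquad (S_j-1)\psi=\tau\Xi,\quad \Xi=\frac{|S_j-1|^2}{|S_j-1|^2+\tau^2}.$$

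Here $|\psi|\le1$, and a unit shift of one component of $k$ changes $\psi$ by at most $Cj|\Delta|/\tau$. Hence

$$\|\rho\psi w\|\le C\big(\|\rho w\|+j|\Delta|\tau^{-1}\|w\|\big),$$

and the same holds for $\bar\psi$. Since $V$ commutes with $\rho$, (16) bounds the right side of (17) by $C\epsilon(\epsilon+j|\Delta|/\tau)$. Using also $\|V^jg-g\|\le Cj\epsilon$, we obtain

$$\langle g,\Xi g\rangle\le C\big(j\epsilon+\epsilon^2/\tau+j\epsilon|\Delta|/\tau^2\big).$$

Fix a small $s>0$ and set $\tau=(\epsilon^2+|\Delta|^{1/2})/s$. Let $B_j=\{k:|S_j(k)-1|\le\tau\}$. Since $\Xi\ge\frac12$ off $B_j$, the Fourier transform $\hat g$ satisfies

$$\int_{\mathbb R^d\setminus B_j}|\hat g|^2dk\le Cs,\qquad 1\le j\le s/\epsilon. \tag{18}$$

*The length.* Take $j=\lfloor s/\epsilon\rfloor$. If $B_j$ and $B_j+j\mathbf e_l$ were disjoint, (18) would give $|\langle V^jg,g\rangle|\le C\sqrt s$. But this quantity is at least $\frac14-Cs$. So for small $s$ the two sets meet, and therefore $|e^{2\pi i\Delta j^2}-1|\le2\tau$.

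Since $|\Delta|j^2\le Cs^2\le\frac12$, this implies $2|\Delta|j^2\le\tau$. Thus $|\Delta|\le C_s\epsilon^2(\epsilon^2+|\Delta|^{1/2})$, and hence

$$|\Delta|\le C\epsilon^4. \tag{19}$$

In particular $r\ge1$. A mode with $1-|\mu|=O(\epsilon^2)$ is a quasimode with $\gamma=\mu/|\mu|$. The argument applies to every subsequence, so (a) is proved.

*The quasimomentum.* Now $\tau\le C_s\epsilon^2$. Up to a vanishing error, $\hat g$ is supported in $|k|\le C/\epsilon$. In that region, for $j\le s/\epsilon$, (19) gives

$$S_j(k)=e^{-2\pi ij\,r(k_l-1/2)}+O(\epsilon^2).$$

Put $a=\operatorname{dist}(r(k_l-\frac12),\mathbb Z)$. On $B_1$ we get $a\le C_s\epsilon^2$, so $ja\le\frac12$ for $j=\lfloor s/\epsilon\rfloor$. On $B_1\cap B_j$ we then get $ja\le C_s\epsilon^2$, that is, $a\le C_s\epsilon^3$.

This holds for each $l$, and $\eta$ and $s$ are arbitrarily small. Therefore the upper limit of the mass of $|\hat u|^2$ outside the set

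$$\{k:\ |k|\le R/\epsilon,\ \ \operatorname{dist}(k,\Theta_r+\mathbb Z^d)\le R/N\} \tag{20}$$

tends to zero as $R\to\infty$.

*Compactness.* For $\theta\in\Theta_r$, define

$$G_\theta(\omega,\xi)=\Big(\frac{\epsilon^2}{2\pi}\Big)^d\sum_n\hat u\Big(n+\theta+\frac{\omega}{2\pi N}\Big)e^{i\epsilon n\cdot\xi}$$

on the box $|\omega_l|<\pi N/r$, $|\xi_l|<\pi/\epsilon$, and set it to zero elsewhere. Put

$$(Ju)_\theta(X,v)=(2\pi)^{-d}\iint G_\theta\,e^{i\omega\cdot X-i\xi\cdot v}\,d\omega\,d\xi.$$

The cubes of side $1/r$ centred at the points of $\Theta_r+\mathbb Z^d$ tile $\mathbb R^d$. By Parseval's identity, $J$ is therefore an isometry from $L^2(\mathbb R^d)$ into $\bigoplus_\theta L^2(\mathbb R^{2d})$. By Poisson summation, $JI_\theta\varphi$ tends to the vector whose $\theta$-component is $\varphi$ and whose other components vanish. So $Ju\to f$ implies that $u$ has profile $f$.

For a quasimode, the functions $G_\theta$ have four properties.

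- They are tight in $\omega$, by (20).
- They are tight in $\xi$, because $\sum_\theta\iint|e^{i\epsilon\xi_l}-1|^2|G_\theta|^2=\|(V_l-1)u\|^2\le C\epsilon^2$.
- On bounded sets they are $L^2$-equicontinuous in $\omega$. A shift by $\omega_0$ multiplies $u$ by $e^{-i\omega_0\cdot x/2\pi N}$, and $|x|\le CN$ on $A_N$.
- On bounded sets they are $L^2$-equicontinuous in $\xi$. A shift by $\xi_0$ multiplies the $n$-th term by $e^{i\epsilon n\cdot\xi_0}$, and $\epsilon n$ is tight by (20).

By the Kolmogorov–Riesz criterion, *every quasimode has a subsequence along which $Ju$ converges in norm.*

### 2.5. The envelope equation and its boundary condition

From now on, $\ell=r+(\delta+o(1))\epsilon^4$. Let $\mathcal L^\dagger$ be the formal adjoint of (4), and let $\varphi\in C_c^\infty(\mathbb R^{2d})$. The second form of (6), assumption (2) and dominated convergence give

$$\bar TI_\theta\varphi=I_\theta(\varphi+\epsilon^2\kappa\nabla_v^2\varphi)+o(\epsilon^2). \tag{21}$$

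At $k=n+\theta+\omega/2\pi N$, with $v=\epsilon n$ bounded, the multiplier of $F^*$ is

$$\bar\gamma_\theta\exp\big[i\epsilon^2(r\,v\cdot\omega+\pi\delta|v|^2)+i\,o(\epsilon^2)(1+|\omega|^2)\big].$$

Together with the first form of (6), this gives

$$F^*\bar TI_\theta\varphi=\bar\gamma_\theta I_\theta(\varphi-\epsilon^2\mathcal L^\dagger\varphi)+o(\epsilon^2).$$

Call $\varphi$ *admissible* if it is supported either in $\Omega\times\mathbb R^d$ or in a small neighbourhood of an incoming boundary point, meaning one with $v_\perp>0$. We claim that for admissible $\varphi$ and bounded $u\in L^2(A_N)$,

$$\langle I_\theta\varphi,Uu\rangle=\gamma_\theta\langle I_\theta(\varphi-\epsilon^2\mathcal L^\dagger\varphi),u\rangle+o(\epsilon^2). \tag{22}$$

In the interior case, $PI_\theta\varphi=I_\theta\varphi$ for large $N$, and (22) follows at once.

In the incoming case, take the neighbourhood to be a product of balls $O_1\times O_2$ on which $v_\perp\ge c$. By (21), it suffices to show that $PF^*(1-P)I_\theta\varphi=O(\epsilon^\infty)$ for every $\varphi\in C_c^\infty(O_1\times O_2)$.

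By (6), the vector $(1-P)I_\theta\varphi$ differs by $O(\epsilon^\infty)$ from

$$w=\sum_{a\in2\pi\mathbb Z^d\setminus\Lambda_N}\chi_0(x-a)\,I_\theta\varphi.$$

This vector vanishes on $A_N$. The cutoff has uniformly bounded derivatives, so $w=\chi_2(\epsilon D)w+O(\epsilon^\infty)$ for a suitable $\chi_2\in C_c^\infty(O_2)$. The kernel of $F^*\chi_2(\epsilon D)$ is

$$(2\pi)^{-d}\int e^{i(x-x')\cdot k+i\pi\ell|k|^2}\chi_2(\epsilon k)\,dk.$$

Let $x=2\pi NX\in A_N$, $x'=2\pi NX'\in\operatorname{supp}w$ and $v=\epsilon k\in O_2$. Then

$$\sigma(X)\ge-C\epsilon^3,\qquad \sigma(X'-\ell\epsilon^2v)\le C\epsilon^3-c\epsilon^2.$$

Hence the gradient of the phase satisfies $|x-x'+2\pi\ell k|\ge c/\epsilon$. Each integration by parts gains a factor $\epsilon^2$, and all the volumes involved are polynomial in $N$. This proves (22).

Next we show that admissible test functions determine the boundary condition. Let $\Sigma=\{(X,v):X\in\partial\Omega,\ v_\perp\le0\}$, and fix a sufficiently large real $z$.

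**Lemma.** *Let $f,h\in L^2(\mathbb R^{2d})$ vanish outside $\Omega\times\mathbb R^d$. If $(z+\mathcal L)f=h$ as distributions on $\mathbb R^{2d}\setminus\Sigma$, then $f=(z+\mathcal K)^{-1}h$.*

*Proof.* The path $X_t$ is continuously differentiable, so the process can leave only through $\Sigma$. Itô's formula, applied to a test function vanishing near $\Sigma$, shows that $(z+\mathcal K)^{-1}h$ solves the stated equation. It remains to show that $h=0$ implies $f=0$.

The fields $\partial_{v_l}$ and their commutators with $v\cdot\nabla_X$ span $\mathbb R^{2d}$. By Hörmander's theorem [19], $f$ is smooth off $\Sigma$. Let $\mathcal L_0$ denote (4) with $\delta=0$. Applying $\mathcal L_0$ to $(|f|^2+a^2)^{1/2}$ and letting $a\to0$ gives Kato's inequality

$$(z+\mathcal L_0)|f|\le0\quad\text{on }\mathbb R^{2d}\setminus\Sigma.$$

Let $\alpha$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Test the inequality against $\psi\zeta_s$, where

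$$\psi=e^{-\sqrt{1+|v|^2}},\qquad \zeta_s=1-\alpha(\sigma/s^3)\,\alpha(v_\perp/s).$$

This is allowed because $\zeta_s$ vanishes near $\Sigma$, $f$ has bounded support in $X$, and $\psi$ decays exponentially.

In $\mathcal L_0^\dagger(\psi\zeta_s)$, the term $rs^{-3}\psi\,\alpha'(\sigma/s^3)\,v_\perp\alpha(v_\perp/s)$ is nonnegative where $v_\perp\le0$. Inside $\Omega\times\mathbb R^d$, the rest of this term and all other terms containing derivatives of $\zeta_s$ are supported in

$$Z_s=\{0<\sigma\le2s^3,\ \ 0\le v_\perp\le2s\}.$$

They are bounded there by $Cs^{-2}(1+|v|^2)\psi$. The set $Z_s$ has thickness of order $s^3$ in $X$ and of order $s$ in $v$, so these terms have bounded $L^2$ norm. With $C_0=\kappa\sup|\nabla_v^2\psi|/\psi$, we obtain

$$(z-C_0)\iint|f|\,\psi\zeta_s\le C\|f\|_{L^2(Z_s)}\to0\qquad(s\to0).$$

Thus $f=0$ when $z>C_0$. ∎

### 2.6. The spectrum of natural oscillations

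Fix $\gamma\in\{\gamma_\theta\}$ and put $K_N=\epsilon^{-2}(1-\bar\gamma U)$ on $L^2(A_N)$. Since $\|U\|\le1$, we have $\|(z+K_N)^{-1}\|\le1/z$. Define

$$\mathcal R_N=J(z+K_N)^{-1}PJ^*.$$

Let $\mathcal R$ act as $(z+\mathcal K)^{-1}1_\Omega$ on the components with $\gamma_\theta=\gamma$, and as zero on the others. We prove that

$$\|\mathcal R_N-\mathcal R\|\to0. \tag{23}$$

First, $JPJ^*\to1_\Omega$ strongly. This follows from (6) for test functions supported away from $\partial\Omega$, and such functions are dense.

Now let $h_N\to h$ weakly, and put $u=(z+K_N)^{-1}PJ^*h_N$. Both $u$ and $K_Nu$ are bounded. Along a subsequence, either $u\to0$ or $u/\|u\|$ is a quasimode. In both cases we may assume, by Section 2.4, that $Ju\to f$ in norm. The limit $f$ vanishes outside $\Omega\times\mathbb R^d$. For admissible $\varphi$, (22) gives

$$\langle I_\theta\varphi,K_Nu\rangle=\epsilon^{-2}(1-\bar\gamma\gamma_\theta)\langle I_\theta\varphi,u\rangle+\bar\gamma\gamma_\theta\langle I_\theta\mathcal L^\dagger\varphi,u\rangle+o(1).$$

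If $\gamma_\theta\ne\gamma$, boundedness of the left side forces $f_\theta=0$. If $\gamma_\theta=\gamma$, we obtain $(z+\mathcal L)f_\theta=1_\Omega h_\theta$ off $\Sigma$, since outside $\overline\Omega\times\mathbb R^d$ both sides vanish. The Lemma then gives $f=\mathcal Rh$.

Thus $\mathcal R_Nh_N\to\mathcal Rh$ in norm whenever $h_N\to h$ weakly. Since $\mathcal R$ is compact, also $\mathcal Rh_N\to\mathcal Rh$. Weak compactness of the unit ball now gives (23).

Isolated eigenvalues and their total algebraic multiplicities are stable under norm convergence [20, Chapter IV]. Hence, in every bounded region, the eigenvalues of $K_N$ converge to those of $\mathcal K$, with one copy for each $\theta$ such that $\gamma_\theta=\gamma$. This produces all the eigenvalues (7).

To see that there are no others, let $Uu=\mu u$ with $\|u\|=1$ and $1-|\mu|=O(\epsilon^2)$. By Section 2.4, $Ju\to f\ne0$ along a subsequence. Choose $\theta$ and an interior test function $\varphi$ with $\langle\varphi,f_\theta\rangle\ne0$. Then (22) gives $\mu-\gamma_\theta=O(\epsilon^2)$, so $\mu$ lies in a region already covered.

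For $\gamma=\gamma_\theta$, the vector $Ju$ is an eigenvector of $\mathcal R_N$. By (23), its limit $f$ is the corresponding eigenvector of $\mathcal R$. This proves (b).

For $\delta=0$, part (c) follows from (7), (5) and the spectral gap of $\mathcal K$.

Finally, let $\delta\ne0$ and $\mathcal Kf=Ef$, and write $\mathcal K_0$ for the operator with $\delta=0$. The path representation gives $e^{-t\operatorname{Re}E}|f|\le e^{-t\mathcal K_0}|f|$. Pairing with the positive eigenfunction of $\mathcal K_0^*$ shows that $\operatorname{Re}E\ge E_0$, and that equality forces $\mathcal K_0|f|=E_0|f|$.

In the case of equality, write locally $f=|f|e^{i\phi}$. The real part of the eigenvalue equation gives $\nabla_v\phi=0$. The imaginary part then reads

$$r\,v\cdot\nabla_X\phi(X)+\pi\delta|v|^2=\operatorname{Im}E$$

on an open set, which is impossible. So $\operatorname{Re}E>E_0$. By compactness of the semigroup, only finitely many eigenvalues have $\operatorname{Re}E\le E_0+1$. This completes the proof of (c) and of the Theorem. ∎

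## 3. The finite resonator as a self-organizing dissipative structure

We take $\delta=0$ and recall that $W=(\kappa N/r)^{1/3}$.

*Loss.* The constant $e_\Omega$ in (8) is the one that gives the confinement free energy of a stiff polymer in a channel of cross-section $\Omega$. Its published numerical values, which the proof does not use, are as follows.

| Mirror | $e_\Omega$ |
|---|---|
| Strip, $N$ periods wide | $1.3904$ [12] |
| Disc, $N$ periods in diameter | $2^{1/3}\cdot2.3565\approx2.969$ [13] |

For a rectangular mirror with factorized reflectivity, $U$ is a tensor product and the two strip losses add.

*Selection of one structure.* By the Theorem, the length $L=p^2/2\lambda$ asymptotically minimizes the loss in any compact range of positive lengths that contains it. At this length the dominant eigenvalue is simple for large $N$. Any initial field with a nonzero component along the dominant mode therefore evolves towards it. The other modes decay relative to it at a rate of at least $cN^{-2/3}$ per round trip. The selected mode has $\theta_l=\frac12$, so neighbouring peaks oscillate in antiphase.

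*Width and depth of the traps.* Let $u$ be a normalized mode of least asymptotic loss, and let $y(x)$ be the displacement of $x$ from the nearest lattice point. For every bounded continuous function $\Phi$,

$$\int\Phi\Big(\frac{x}{2\pi N},\,Wy(x)\Big)|u(x)|^2dx\ \longrightarrow\ \iint\Phi(X,\xi)\,|\check f_\Omega(X,\xi)|^2\,dX\,d\xi. \tag{24}$$

To see this, first consider a field $\sum_\theta I_\theta\varphi_\theta$. The second form of (6) turns the integral into a Riemann sum over $m$. Cross terms contain $e^{2\pi i(\theta-\theta')\cdot m}$ and vanish in the limit. General profiles follow by approximation in $L^2$. By parts (b) and (c), every component of the profile of $u$ is a multiple of the rescaled $f_\Omega$, which gives (24).

Thus the power is concentrated in spots of width of order $p/2\pi W$, and the number of spots is of order $N^d$. The intensity in the spots exceeds the mean intensity on the mirror by a factor of order $W^d$. This order is sharp, because (6) gives $|I_\theta\varphi|^2\le CW^dN^{-d}$, so points of much higher intensity carry a vanishing fraction of the power.

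The dipole potential is proportional to the intensity. For a two-dimensional array we therefore obtain

$$\frac{\text{trap depth}}{\text{light shift at the mean intensity}}\ \asymp\ \Big(\frac{\kappa N}{r}\Big)^{2/3}, \tag{25}$$

with the limiting shape of the traps given by (24).

*Traps away from the mirror.* After a distance $sp^2/\lambda$, the reflected wave is $e^{-i\pi s|D|^2}u$. Take $s=s_0+\zeta/\pi W^2$ with $s_0$ a fixed rational number. On the fields (6) this operator acts, up to $o(1)$, as multiplication by

$$e^{-i\pi s_0|n+\theta|^2}\,e^{-i\zeta|n/W|^2}.$$

The first factor is periodic in $n$. It produces finitely many shifted copies of the lattice, which is the usual fractional Talbot effect. Each spot has an amplitude proportional to

$$\int f_\Omega(X,v)\,e^{i\xi\cdot v-i\zeta|v|^2}dv.$$

Since $f_\Omega>0$, the modulus of this integral has a strict maximum at $\xi=0$, $\zeta=0$. Each spot of the travelling wave is therefore a focus in the axial direction as well, with a length of order $p^2/\pi\lambda W^2$.

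*Comparison with infinite mirrors.* The finite aperture changes three features of the picture in [1].

1. The δ-peaks displayed there lie at the inflection points of the sinusoidal reflectivity, where it equals $1-\beta_2$. The modes of least loss sit instead at its maxima.
2. The modes of [1] do not depend on the modulation depth. For a finite mirror the depth enters through the product $\kappa N$.
3. The exact resonance condition becomes a window $|L-rp^2/2\lambda|\lesssim N^{-4/3}p^2/\lambda$. The spectrum of $\mathcal K$, as a function of $\delta$, describes the rounding of the transition inside this window.

## Conclusion

We have extended the theory of field crystallization from infinite to finite mirrors, for every reflectivity satisfying (2), every smooth aperture and every resonant length.

*Spectrum.* All modes with loss $O(N^{-2/3})$ are given by (7). They exist only in windows of relative width $O(N^{-4/3})$, and the least loss is given by (8). At the first resonant length the resonator selects a single crystallized mode.

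*Traps.* The δ-peaks of [1] are replaced by the profile (24), which depends only on the outline of the mirror. The relative depth of the traps is finite and grows according to (25). At fixed mean intensity, a larger mirror therefore gives traps that are more numerous, narrower and deeper.

*Limits of the result.* The theorem is asymptotic and gives no rate for the error terms. Like [1], it concerns the scalar parabolic model. Comparing the neglected quartic phase with the loss suggests that this model is adequate for $N\ll(p/\lambda)\sqrt{r/\kappa}$; this last condition is an estimate and is not proved here. Step gratings do not satisfy (2) and need a different analysis. The equilibrium structures also discussed in [1] are not treated.
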